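\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newtheorem{mainTheorem}{Theorem}
\renewcommand{\themainTheorem}{\Alph{mainTheorem}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\Zh}{\widehat{Z}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\ps}{\mathsf{p}}
\newcommand{\Dop}{\mathsf{D}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Chow}{Chow}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\tr}{tr}
\setlist[enumerate]{label={\arabic*)}}

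\begin{document}

\title[Section classes on the banana threefold]{A short proof of the unweighted Donaldson--Thomas formulas for section classes on the banana threefold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leigh computed the Euler characteristics of the Hilbert schemes of curves on the banana threefold in two families of classes involving a section. We give a short proof of both theorems. The only enumerative formula we import is the Okounkov--Reshetikhin--Vafa expression for the topological vertex. By attaching a factor to each point where two curves meet, we make most contributions cancel before they are evaluated. The remaining sums follow from the Cauchy identity and one elementary trace.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Unweighted Partition Functions}
For a smooth complex projective threefold $X$, let $\Hilb^{\beta,n}(X)$ parametrise the subschemes $Z$ of dimension at most one with $[Z]=\beta$ and $\chi(\O_Z)=n$. The \emph{unweighted Donaldson--Thomas invariants} are the coefficients of
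\[
\Zh_\beta=\sum_{n\in\Z}e\big(\Hilb^{\beta,n}(X)\big)\,p^n ,
\]
where $e$ is the topological Euler characteristic. The answers below involve
\[
M(p,q)=\prod_{m>0}(1-p^mq)^{-m},\quad M(p)=M(p,1),\quad
t=\frac{p}{(1-p)^2},\quad \tau=\frac1t .
\]

\subsection{The Banana Threefold and its Section Classes}
Let $\pi:S\to\P^1$ be the elliptic surface obtained by blowing up the base points of a generic pencil of plane cubics. Let $\zeta$ be one of the nine exceptional sections. Twelve fibres are irreducible nodal curves and the rest are smooth. Four fibres have $j=0$ and six have $j=1728$. The \emph{banana threefold} is
\[
X=\mathrm{Bl}_\Delta(S\times_{\P^1}S),
\]
where $\Delta$ is the diagonal. It has projections $\pr_1,\pr_2:X\to S$ and $\pr:X\to\P^1$, and $\sigma=\zeta\times_{\P^1}\zeta$ is a section of $\pr$.

If $n$ is the node of a fibre, let $C_3$ be the exceptional curve over $(n,n)$, and for $i=1,2$ let $C_i$ be the other component of $\pr_i^{-1}(n)$. Bryan \cite{Bryan} shows that $X$ is a smooth Calabi--Yau threefold with $e(X)=24$. He also shows that the classes of the smooth rational curves $C_1,C_2,C_3$ are independent of $n$ and form a basis of the lattice of classes contracted by $\pr$. We write $(d_1,d_2,d_3)$ for $\sum d_iC_i$ and set
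\begin{align*}
\Zh_{b\sigma+(0,\bullet,\bullet)}&=\sum_{d_2,d_3\ge0}\Zh_{b\sigma+(0,d_2,d_3)}\,Q_2^{d_2}Q_3^{d_3},\\
\Zh_{\bullet\sigma+(i,j,\bullet)}&=\sum_{b,d_3\ge0}\Zh_{b\sigma+(i,j,d_3)}\,Q_\sigma^{b}Q_3^{d_3}.
\end{align*}
We prove the two main theorems of Leigh \cite[\S1.2]{Leigh}.

\begin{mainTheorem}[Leigh]\label{thmA}
With $q=Q_2Q_3$,
\begin{align*}
\Zh_{\sigma+(0,\bullet,\bullet)}&=\Zh_{(0,\bullet,\bullet)}\,\frac{p}{(1-p)^2}
\prod_{d>0}\frac{1}{(1-q^d)^8(1-pq^d)^2(1-p^{-1}q^d)^2},\\
\Zh_{(0,\bullet,\bullet)}&=M(p)^{24}\prod_{d>0}
\left(\frac{M(p,q^d)^2}{(1-q^d)\,M(p,-Q_2q^{d-1})\,M(p,-Q_3q^{d-1})}\right)^{12}.
\end{align*}
\end{mainTheorem}

\begin{mainTheorem}[Leigh]\label{thmB}
Write $Q=Q_3$ and put
\begin{align*}
c&=t(1+Q)^2+Q,\\
L&=12c+(2+12t)\,Q_\sigma Q,\\
N&=12(2+\tau)\,c\,\big((1+Q)^2+2Q_\sigma Q\big)\\
&\qquad+Q_\sigma\big((2+12t)(1+Q^4)+20(Q+Q^3)+(12+120t)Q^2\big).
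\end{align*}
Then:
\begin{enumerate}
\item $\Zh_{\bullet\sigma+(0,0,\bullet)}=M(p)^{24}\prod_{m>0}(1+p^mQ_\sigma)^m(1+p^mQ_3)^{12m}$;
\item $\Zh_{\bullet\sigma+(0,1,\bullet)}=\Zh_{\bullet\sigma+(1,0,\bullet)}=\Zh_{\bullet\sigma+(0,0,\bullet)}\cdot L$;
\item $\Zh_{\bullet\sigma+(1,1,\bullet)}=\Zh_{\bullet\sigma+(0,0,\bullet)}\cdot(L^2+N)$.
\end{enumerate}
\end{mainTheorem}

In \cite{Leigh} the last polynomial is written out in terms of $\psi_g=t^{1-g}$. We give that expansion in \S\ref{expanded}.

\subsection{Earlier Work}
Leigh's proof is the only one we know of. The recent formula of Pietromonaco \cite{Pie} covers all classes of degree one over $\P^1$, but concerns genus zero Gromov--Witten invariants.

Leigh uses three trace identities of Bryan, Kool and Young \cite{BKY}, two of which rest on the Bloch--Okounkov formula \cite{BO}. He also uses Bryan's three-variable product formula \cite{Bryan}, which rests on the equivariant elliptic genera of the Hilbert schemes of $\C^2$. For the classes $\bullet\sigma+(1,1,\bullet)$ he divides the Chow variety into more than fifty strata. We use none of these formulas, and the three cancellations listed in \S\ref{method} replace the stratification.

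Several ingredients are borrowed. The reduction to torus-fixed Cohen--Macaulay curves is the method of Bryan and Kool \cite{BK} as adapted in \cite{Leigh}, and the list of cycles in \S\ref{cycles} is Leigh's. We reprove what we need of both. Discarding translation orbits is an idea from \cite{Bryan}. The sums in Proposition~\ref{conifold} appear in the appendix of \cite{Leigh}; we evaluate them by Cauchy summation in the manner of \cite{IK}. Thickened $(-1,-1)$-curves with other curves attached are also treated in \cite{Maulik}. The sources of the trace calculation are given in \S\ref{traces}.

\subsection{Notation}
Let $S^\circ$ be $S$ without the twelve nodes. A fibre $E$ of $\pi$ has normalisation $\widetilde E$ and smooth locus $E^\circ$. The latter is a group with origin $E\cap\zeta$, and $e(E^\circ)=0$. Let $\omega$ be the function on $\P^1$ equal to $1+t$ under nodal fibres and to $1$ elsewhere. We also regard it as a function on $S$. Integrals are taken with respect to Euler characteristic, so
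\begin{equation}\label{omega}
\int_{\P^1}\omega=2+12t,\qquad \int_{\P^1}\omega^2=2+24t+12t^2,\qquad \int_{S^\circ}\omega=0 .
\end{equation}
For a partition $\lambda$, we write $\lambda'$ for its conjugate, $\|\lambda\|^2=\sum\lambda_i^2$, and
\[
I_\lambda(f,g)=(f^{\lambda_1},f^{\lambda_2}g,f^{\lambda_3}g^2,\dots)=I_{\lambda'}(g,f).
\]
Skew Schur functions are $s_{\lambda/\mu}$ and power sums are $\ps_n$; see \cite[Ch.~I]{Mac}.

\section{Overview of the Proof}

\subsection{The Method}\label{method}
We give each Cohen--Macaulay curve a weight. The weight of a union is the product of the weights of its parts and of one \emph{gluing factor} for each intersection point. In Theorem~\ref{thmA} the fibres of $\pr_2$ then contribute independently.

In Theorem~\ref{thmB} only $\sigma$ and the twelve curves $C_3$ can be non-reduced. We sum over their thickenings first, which leaves an integral over reduced curves. Three cancellations make it short.
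\begin{enumerate}
\item A function that is constant on a copy of $E^\circ$ has integral zero there.
\item Once $L^2$ is subtracted, a pair of curves contributes only if they lie in one fibre of $\pr$ or both meet $\sigma$.
\item Among the irreducible curves of class $(1,1,\bullet)$ that lie in a singular fibre and meet $\sigma$, inclusion--exclusion leaves only the diagonal and the antidiagonal.
\end{enumerate}

\subsection{Euler Characteristics}
We use additivity, Fubini's theorem for constructible maps, and the fact that a torus-invariant constructible function has the same integral as its restriction to the fixed locus. Series are integrated coefficient by coefficient. The next lemma is standard; compare \cite[Lemma~32]{BK}.

\begin{lemma}\label{product}
Let $g_0=1,g_1,g_2,\dots$ be constructible functions from a variety $Y$ to a $\mathbb Q$-algebra, and let $g=\sum g_nq^n$. Write points of $\Sym^dY$ as $\sum n_iy_i$ with the $y_i$ distinct. Then
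\[
\sum_{d\ge0}q^d\int_{\Sym^dY}\prod_ig_{n_i}(y_i)=\exp\int_Y\log g .
\]
\end{lemma}
\begin{proof}
Both sides turn a stratification of $Y$ into a product. Working modulo a power of $q$, we may therefore assume that $g$ is constant. The space of $k$ distinct ordered points of $Y$ has Euler characteristic $k!\binom{e(Y)}k$. So the left side is $\sum_k\binom{e(Y)}k(g-1)^k=g^{e(Y)}$.
\end{proof}

\subsection{Weights on the Chow Variety}
For a Cohen--Macaulay curve $C\subset X$, possibly empty, and a point $x\in X$, put
\[
h_x(C)=M(p)^{-1}\sum_{n\ge0}p^n\,
e\{J\subset I_C:\ I_C/J\text{ has length $n$ and is supported at }x\}.
\]
This series depends only on the formal germ of $(X,C)$ at $x$. It equals $1$ for $x\notin C$, by MacMahon's formula. The \emph{weight} of $C$ is
\[
w(C)=p^{\chi(\O_C)}\exp\int_{x\in X}\log h_x(C).
\]
For an effective $1$-cycle $\gamma$, let $W(\gamma)$ be the integral of $w$ over the Cohen--Macaulay curves with cycle $\gamma$.

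By Lemma~\ref{product}, $M(p)^{24}w(C)$ is the generating series of the subschemes whose maximal Cohen--Macaulay subcurve is $C$. Passing to this subcurve and passing to the cycle are constructible maps (\cite{BK}, \cite[I.6.3]{Kollar}). Hence
\begin{equation}\label{chow}
\Zh_\beta=M(p)^{24}\int_{\Chow^\beta(X)}W .
\end{equation}
If $C\cap C'$ is finite, the definition of $w$ gives
\begin{equation}\label{glue}
w(C\cup C')=w(C)\,w(C')\prod_{x\in C\cap C'}
\frac{p^{-\mathrm{length}_x(C\cap C')}\,h_x(C\cup C')}{h_x(C)\,h_x(C')}.
\end{equation}
The terms of this product are the gluing factors.

\section{The Underlying \texorpdfstring{$1$}{1}-cycles}\label{cycles}

\subsection{Local Models}\label{models}
The variety
\[
R=\{(m,\ell)\in\mathrm{Mat}_{2\times2}(\C)\times\P^1:\ \mathrm{im}\,m\subset\ell\}
\]
is the total space of $\O_{\P^1}(-1)^{\oplus2}$. Let $\widehat R$ be its completion along the zero section. For non-zero column vectors $a,b$, we call $\C\,ab^{T}\times\{[a]\}$ the \emph{line} with \emph{position} $[a]$ and \emph{direction} $[b]$. Right multiplication by $\mathrm{GL}_2$ can move any two distinct directions to $[1:0]$ and $[0:1]$.

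We call $\sigma$ and the twelve curves $C_3$ the \emph{conifold curves}. They are pairwise disjoint, and we now identify each of their formal neighbourhoods with $\widehat R$. Subscripts $1,2$ on coordinates of $S$ refer to the two factors.

The cubics spanning the pencil give local coordinates $f,g$ at the base point under $\zeta$. Near $\sigma$ take $m=\mat{f_1}{f_2}{g_1}{g_2}$ and $\ell=\pr$. The fibres of $\pr_2$ that meet $\sigma$ become the lines of direction $[1:0]$, and those of $\pr_1$ become the lines of direction $[0:1]$.

The completion of $S$ along a nodal fibre $E$ is a Tate curve \cite[VII]{DR}. That is, for a suitable local parameter $\pi$ on the base, take the toric surface with charts
\[
(u^{(k)},v^{(k)})_{k\in\Z},\qquad u^{(k)}v^{(k)}=\pi,\qquad v^{(k+1)}=1/u^{(k)},
\]
complete it along $\pi=0$, and divide by $k\mapsto k+1$. We obtain coordinates $u,v$ at the node and a coordinate $\xi$ on $\widetilde E$, equal to $1$ on $\zeta$. The two branches of $E$ are $(u,v)=(\xi,0)$ and $(u,v)=(0,1/\xi)$.

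Put $m=\mat{u_1}{u_2}{v_2}{v_1}$, as in \cite[Lemma~3.2]{Pie}. Near its singular point the fibre product is $\det m=0$, and $\Delta$ is the locus where the columns agree. Blowing up $\Delta$ records the span of their difference, so it gives $R$. The following facts can be read off.
\begin{enumerate}
\item Near $C_3$, the curve $C_i$ consists of the $u_{3-i}$-axis and the $v_{3-i}$-axis, for $i=1,2$. These two lines have distinct positions and distinct directions, and $C_1\cup C_2$ consists of all four coordinate lines.
\item The $(u_1,v_2)$-plane and the $(v_1,u_2)$-plane are blown up, and the other two planes over $\pi=0$ are not. So the normalised singular fibre of $\pr$ is $\P^1\times\P^1$ blown up at $(0,\infty)$ and $(\infty,0)$. Each exceptional curve maps isomorphically to $C_3$.
\item The preimage $\widetilde\Delta$ of $\Delta$ is cut out by a section of $\O(-1)$, so $\widetilde\Delta\cdot C_3=-1$.
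\end{enumerate}

\begin{lemma}\label{straight}
A smooth branch in $\widehat R$ that meets the zero section and is not tangent to it can be carried to a line by an automorphism of $\widehat R$.
\end{lemma}
\begin{proof}
Some entry $\theta$ of $m$ is a parameter on the branch. The branch is then $m=\theta\,a(\theta)b(\theta)^T$ with $a(0),b(0)\ne0$. Choose $G,G'\in\mathrm{GL}_2(\C[[\theta]])$, equal to the identity at $\theta=0$, with $Ga=a(0)$ and $b^TG'=b(0)^T$. The map $(m,\ell)\mapsto(GmG',G\ell)$ is the required automorphism.
\end{proof}

\subsection{Listing the \texorpdfstring{$1$}{1}-cycles}
For $y\in S^\circ$ let $D_i(y)=\pr_i^{-1}(y)$, a curve of class $C_i+C_3$. For a node $y$ let $D_i(y)$ be the curve $C_i$ over $y$. For a fibre $E$ of $\pi$ and an automorphism $\phi$ of the variety $\widetilde E$, let $G_\phi\subset X$ be the proper transform of the image in $E\times E$ of the graph of $\phi$.

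\begin{lemma}\label{list}
Let $\gamma$ be an effective cycle of class $b\sigma+(d_1,d_2,d_3)$.
\begin{enumerate}
\item If $b\le1$ and $d_1=0$, then $\gamma-b\sigma$ is effective and supported on fibres of $\pr_2$.
\item If $d_1,d_2\le1$, then $\gamma$ is uniquely the sum of an effective combination of conifold curves and a curve $D$ from this list:
\[
\begin{array}{c|cccc}
(d_1,d_2)&(0,0)&(1,0)&(0,1)&(1,1)\\\hline
D&\emptyset&D_1(y)&D_2(y)&D_1(y_1)\cup D_2(y_2)\ \text{ or }\ G_\phi .
\end{array}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The divisors $\pr_{2*}\gamma$ and $\pr_{1*}\gamma$ have classes $b\zeta+d_1E$ and $b\zeta+d_2E$. We claim that an effective divisor of class $b\zeta+dE$, with $b\le1$ or $d\le1$, is $b\zeta$ plus fibres. If $b\ge2$, its intersection with $\zeta$ is $d-b<0$, so we can subtract $\zeta$. If $b=0$, it has degree zero on $E$ and consists of fibres. If $b=1$, it is a section $\zeta'$ plus fibres, and $\zeta'\equiv\zeta+kE$ for some $k$. Every section has square $-1$, so $k=0$. Then $\zeta'\cdot\zeta=-1$ forces $\zeta'=\zeta$.

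So every component of $\gamma$ other than $\sigma$ lies over a single fibre $E$. Its coefficients $d_1,d_2$ are the degrees of its maps $\pr_2,\pr_1$ to $E$. A component with $d_1=0$ is contracted by $\pr_2$, and symmetrically. A component with $d_1=d_2=1$ is birational to both factors, so it is some $G_\phi$.
\end{proof}

\begin{lemma}\label{graphs}
The curve $G_\phi$ meets $\sigma$ exactly when $\phi$ fixes the origin, and it is then a line in suitable coordinates near $\sigma$. Let $(1,1,d_3)$ be its class.
\begin{enumerate}
\item If $E$ is smooth and the linear part of $\phi$ is the root of unity $\varepsilon$, then $d_3=|1+\varepsilon|^2$.
\item Let $E$ be nodal. Suppose that $\phi$ fixes $k$ of the points $0,\infty$ and sends $l$ of them to the other one, so that $kl=0$. Then $d_3=2-l$, and in suitable coordinates near $C_3$ the curve consists of $k+l$ lines. For $k=2$ they have distinct positions and equal directions. For $l=2$ they have equal positions and distinct directions. The curve has one node if $l=2$ and is smooth otherwise.
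\end{enumerate}
\end{lemma}
\begin{proof}
The graph maps to $E\times E$ by an immersion, which can identify only the points $0$ and $\infty$. So Lemma~\ref{straight} applies whenever a single branch meets a conifold curve.

A fibre of $\pr_i$ meets $\widetilde\Delta$ once, so $\widetilde\Delta\cdot(1,1,d_3)=4-d_3$. In 1) this number is $\deg(1-\varepsilon)=|1-\varepsilon|^2$, which gives $d_3$.

In 2) the total transform of the graph has class $(1,1,2)$, and the graph passes through $l$ of the two blown-up points. Hence $d_3=2-l$. If $k=2$, then $\phi(\xi)=\kappa\xi$ and the branches are spanned by $\mat1\kappa00$ and $\mat001\kappa$. If $l=2$, then $\phi(\xi)=\kappa/\xi$ and they are spanned by $\mat\kappa010$ and $\mat0\kappa01$.
\end{proof}

\section{Techniques for Calculating Weights}

\subsection{Torus Actions on Formal Neighbourhoods}

\begin{lemma}\label{localise}
Let $\Sigma,D\subset X$ be reduced curves with finite intersection. Suppose a torus acts on the formal neighbourhood of $\Sigma$ and preserves the restriction of $D$. If $\gamma$ is supported on $\Sigma$, then $W(\gamma+D)$ is the integral of $w(C\cup D)$ over the torus-fixed Cohen--Macaulay curves $C$ with cycle $\gamma$.
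\end{lemma}
\begin{proof}
By primary decomposition, a Cohen--Macaulay curve with cycle $\gamma+D$ is uniquely $C\cup D$, where $C$ is Cohen--Macaulay with cycle $\gamma$. All such $C$ lie in one infinitesimal neighbourhood of $\Sigma$, so the torus acts algebraically on their parameter space. It preserves $\chi(\O_C)$ and the length of $C\cap D$. It also identifies the formal germs of $C\cup D$ along $\Sigma$ with those of the translated curve, and the germs away from $\Sigma$ do not change. So $w(C\cup D)$ is invariant.
\end{proof}

\subsection{The Topological Vertex and Gluing Factors}
Let $C\subset\C^3$ be the union of the three \emph{legs} with ideals $I_\lambda(z_2,z_3)$, $I_\mu(z_3,z_1)$ and $I_\nu(z_1,z_2)$. Let $n$ be the colength of $\O_C$ in the direct sum of their structure sheaves, and put $U_{\lambda\mu\nu}=p^{-n}h_0(C)$. This is cyclically symmetric. Localising to monomial ideals shows that $M(p)U_{\lambda\mu\nu}$ is the box-counting topological vertex. The formula of Okounkov, Reshetikhin and Vafa \cite{ORV}, in the conventions of \cite[\S3]{BKY}, is
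\begin{equation}\label{ORV}
U_{\lambda\mu\nu}=p^{-\frac12(\|\lambda\|^2+\|\mu'\|^2+\|\nu\|^2)}\,
s_{\nu'}(\x)\sum_\eta s_{\lambda'/\eta}(\x^\nu)\,s_{\mu/\eta}(\x^{\nu'}).
\end{equation}
Here $\x^\nu=(p^{\,i-\frac12-\nu_i})_{i\ge1}$ and $\x=\x^\emptyset$. Put $r=\ps_1(\x)=p^{1/2}/(1-p)$, so that $r^2=t$, and define
\begin{align*}
A_\lambda&=\ps_1(\x^\lambda)/r=(1-p)\sum_{i\ge1}p^{\,i-1-\lambda_i},&
B_\lambda&=A_\lambda A_{\lambda'}+\tau,\\
K_{\lambda\mu}&=\sum_\eta s_{\lambda/\eta}(\x)\,s_{\mu/\eta}(\x),&
\Dop&=r^{-1}(\ps_1+\partial/\partial\ps_1).
\end{align*}
In particular $A_\square=B_\emptyset=1+\tau$ and $K_{\square\square}=1+t$.

\begin{lemma}\label{vertex}\leavevmode
\begin{enumerate}
\item The gluing factor of $I_\lambda(z_1,z_2)$ with the $z_1$-axis is $A_\lambda$. With the $z_2$-axis it is $A_{\lambda'}$, and with the union of these axes it is $B_\lambda/(1+\tau)$.
\item The gluing factor of $I_\lambda(z_2,z_3)$ with $I_\mu(z_1,z_3)$ is $K_{\lambda'\mu'}/\big(s_{\lambda'}(\x)s_{\mu'}(\x)\big)$. The curve with ideal $I_\lambda(z_1z_2,z_3)$ has $h_0=K_{\lambda'\lambda'}$.
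\item We have
\[
A_\lambda s_\lambda(\x)=s_\lambda(\x^\square),\quad
A_{\lambda'}s_\lambda(\x)=(\Dop s_\lambda)(\x),\quad
B_\lambda s_\lambda(\x)=(\Dop s_\lambda)(\x^\square).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
If the legs are split into two groups, their gluing factor is $U$ of the union divided by the product of the two separate values of $U$. For $(\alpha,\beta)=(\square,\emptyset)$, $(\emptyset,\square)$, $(\square,\square)$, formula \eqref{ORV} evaluates
\[
U_{\alpha\beta\lambda}\big/\big(U_{\alpha\emptyset\emptyset}\,U_{\emptyset\beta\emptyset}\,U_{\emptyset\emptyset\lambda}\big)
\]
as $A_\lambda$, $A_{\lambda'}$, $B_\lambda$. This gives 1). Rotate the indices so that $\lambda$ is in the middle and apply \eqref{ORV} again. The same ratio becomes
\[
\sum_\eta s_{\beta/\eta}(\x^\alpha)\,s_{\lambda/\eta}(\x^\alpha)\big/\big(s_\beta(\x)s_\lambda(\x)\big).
\]
Since $s_{\lambda/\square}=\partial s_\lambda/\partial\ps_1$, this gives 3). Part 2) is \eqref{ORV} for $U_{\lambda\mu'\emptyset}$. When $\mu=\lambda$, the union of the legs has ideal $I_\lambda(z_1z_2,z_3)$ and $n=\|\lambda\|^2$.
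\end{proof}

At a smooth point of a reduced curve, $h_x=U_{\square\emptyset\emptyset}=(1-p)^{-1}$. So a smooth rational curve has weight $t$, a smooth elliptic curve has weight $1$, and a rational curve with one node has weight $1+t$. Two transverse smooth branches have gluing factor $1+\tau$.

\subsection{Thickened Conifold Curves}
Let $(\C^*)^2$ scale the fibre coordinates $z_1,z_2$ of $R$. The structure sheaf of a fixed curve on the zero section is a direct sum of quotients of the line bundles $z_1^iz_2^j\O\cong\O(i+j)$. If the curve is Cohen--Macaulay, each quotient is zero or the whole bundle. So its ideal is $I_\lambda(z_1,z_2)$ for some $\lambda$, and summing $i+j+1$ over the boxes gives $\chi=\frac12(\|\lambda\|^2+\|\lambda'\|^2)$. Since $e(\P^1)=2$, its weight is
\begin{equation}\label{edge}
p^{\chi}\,U_{\lambda\emptyset\emptyset}\,U_{\emptyset\lambda\emptyset}=s_\lambda(\x)\,s_{\lambda'}(\x).
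\end{equation}

Put $\Omega_0(Q)=\prod_{m>0}(1+p^mQ)^m$ and $P=(1+Q)^2+\tau Q$. We assign a polynomial $\rho(Q)$ to each of the following configurations in $\widehat R$, and $\rho=1$ to the empty one.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
&\text{configuration}&\rho(Q)\\\hline
\mathrm{I}&\text{one line}&1+Q\\
\mathrm{II}&\text{two lines, distinct positions and directions}&P\\
\mathrm{III}&\text{two lines, equal directions}&(1+Q)^2+\tau Q(1+Q)\\
\mathrm{IV}&\text{two lines, equal positions}&\big((1+Q)^2+\tau(1+Q)\big)/(1+\tau)\\
\mathrm{V}&\text{the four coordinate lines}&P\big((1+Q)^2+\tau Q/(1+\tau)^2\big)
\end{array}
\]

\begin{proposition}\label{conifold}
Let $D\subset X$ be a reduced curve which, in suitable coordinates near each conifold curve $C$, is one of these configurations, with polynomial $\rho_C$. Put $Q_C=Q_\sigma$ for $C=\sigma$ and $Q_C=Q_3$ otherwise. Then
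\[
\sum_{(m_C)\in\Z_{\ge0}^{13}}W\Big(D+\sum_Cm_CC\Big)\prod_CQ_C^{m_C}
=w(D)\prod_C\Omega_0(Q_C)\,\rho_C(Q_C).
\]
\end{proposition}
\begin{proof}
Each configuration has at most two directions, so we may take them to be coordinate directions. The configuration is then torus-invariant. By Lemma~\ref{localise}, \eqref{glue} and \eqref{edge}, the left side is $w(D)$ times one sum
\[
\sum_\lambda Q^{|\lambda|}s_\lambda(\x)s_{\lambda'}(\x)\,g_\lambda
\]
for each conifold curve, where $g_\lambda$ is the product of the gluing factors along it. By Lemma~\ref{vertex}, part 1), in cases I--V we may take $g_\lambda$ to be
\[
A_\lambda,\qquad A_\lambda A_{\lambda'},\qquad A_\lambda^2,\qquad
\frac{A_\lambda A_{\lambda'}+\tau}{1+\tau},\qquad\frac{B_\lambda B_{\lambda'}}{(1+\tau)^2}.
\]
The dual Cauchy identity is
\[
\Omega(\y,\y'):=\sum_\lambda Q^{|\lambda|}s_\lambda(\y)s_{\lambda'}(\y')=\prod_{i,j}(1+Qy_iy'_j).
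\]
It has one factor for each monomial of $\ps_1(\y)\ps_1(\y')$. At $(\x,\x)$, $(\x^\square,\x)$ and $(\x^\square,\x^\square)$, this series is $t$, $t+1$ and $t+p+p^{-1}$. So $\Omega$ takes the values $\Omega_0$, $(1+Q)\Omega_0$ and $P\Omega_0$ there. With Lemma~\ref{vertex}, part 3), this settles the empty case and cases I, II and IV.

By the same lemma, the sum in case III is $(\Dop'\Omega)(\x^\square,\x)$, and the sum in case V is $(\Dop\Dop'\Omega)(\x^\square,\x^\square)/(1+\tau)^2$. Primes here refer to $\y'$. As a series in power sums, $\Omega$ depends on $\ps_1,\ps_1'$ only through the factor $\exp(Q\ps_1\ps_1')$. Therefore
\[
\Dop'\Omega=r^{-1}(\ps_1'+Q\ps_1)\,\Omega,\qquad
\Dop\Dop'\Omega=\tau\big((\ps_1+Q\ps_1')(\ps_1'+Q\ps_1)+Q\big)\,\Omega .
\]
Substituting $\ps_1(\x)=r$ and $\ps_1(\x^\square)=r(1+\tau)$ finishes the proof.
\end{proof}

\section{Calculating the Partition Functions}

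\subsection{The Classes \texorpdfstring{$\sigma+(0,\bullet,\bullet)$}{s+(0,*,*)}}
Let $b\in\{0,1\}$. By Lemma~\ref{list}, a cycle of class $b\sigma+(0,d_2,d_3)$ is $b\sigma$ plus cycles on finitely many fibres of $\pr_2$. We give a torus action near each fibre that preserves $\sigma$. Lemma~\ref{localise} and \eqref{glue} then express $W$ as $w(\sigma)^b=t^b$ times one factor for each fibre. The generating series of these factors are evaluated in Lemma~\ref{sums}.

\emph{The fibre over $y\in S^\circ$.} Let $E$ be the fibre of $\pi$ through $y$. Choose formal coordinates $(\pi,z)$ at $y$, with $\zeta=\{z=0\}$ if $y\in\zeta$. The formal neighbourhood of $\pr_2^{-1}(y)$ is the product of the completion of $S$ along $E$ with the formal $z$-axis. Let $\C^*$ scale $z$. A fixed ideal has the form $\sum_kJ_kz^{k-1}$ with $J_1\subset J_2\subset\cdots$. As $E$ is integral, the Cohen--Macaulay condition says that each $J_k$ is a power of $(\pi)$. So the fixed curves have ideals $I_\lambda(\pi,z)$.

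Such a curve has $\chi=|\lambda|\chi(\O_E)=0$, and $h_x$ is constant along $E^\circ$. Its weight is therefore $1$ if $E$ is smooth. If $E$ is nodal, then $\pi=uv$ at the node and the weight is $K_{\lambda'\lambda'}$ by Lemma~\ref{vertex}. If $y\in\zeta$, then $\sigma$ meets the curve as the $\pi$-axis, with gluing factor $A_\lambda$. By Lemma~\ref{sums}, part 1), the generating series at $y$ is
\begin{equation}\label{fibre}
\Exp\Big(\omega(y)\big(1+b\tau\,1_\zeta(y)\big)\frac q{1-q}\Big).
\end{equation}
Here $\Exp$ is the plethystic exponential, which turns sums into products and sends $p^kq^d$ to $(1-p^kq^d)^{-1}$.

\emph{The fibre $C_2\cup C_3$ over a node.} This fibre misses $\sigma$. At the two points of $C_2\cap C_3$ we have coordinates
\[
z=(u_1,\,v_2/u_1,\,u_2),\qquad z'=(v_1,\,u_2/v_1,\,v_2),
\]
in which $C_2$ is the first axis and $C_3$ is the second. By \S\ref{models} the transitions are
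\[
z'=(1/z_1,\,z_1z_3,\,z_1z_2)\ \text{ along }C_2,\qquad
z'=(z_2z_3,\,1/z_2,\,z_1z_2)\ \text{ along }C_3 .
\]
In particular both curves have formal neighbourhood $\widehat R$.

The action $(u,v)\mapsto(gu,v/g)$ on each of the two Tate curves lifts to $X$ near this fibre, because it multiplies $m$ on both sides by diagonal matrices. In the coordinates $z$ we get the torus preserving $z_1z_2z_3$. Every weight vector in $\C[[z]]$ is a monomial times a unit, so the fixed ideals are monomial. A fixed Cohen--Macaulay curve is thus the union of $I_\lambda(z_2,z_3)$ and $I_\mu(z_1,z_3)$. At the second point these ideals are $I_{\lambda'}(z'_2,z'_3)$ and $I_{\mu'}(z'_1,z'_3)$. The denominators of the two gluing factors cancel the two weights \eqref{edge}, so the generating series is
\[
T=\sum_{\lambda,\mu}Q_2^{|\lambda|}Q_3^{|\mu|}K_{\lambda\mu}K_{\lambda'\mu'} .
\]

\begin{proof}[Proof of Theorem~\ref{thmA}]
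Apply \eqref{chow}, and then Lemma~\ref{product} on $S^\circ$ to the series \eqref{fibre}. By \eqref{omega},
\[
\int_{S^\circ}\omega\,(1+b\tau1_\zeta)=b\tau(2+12t)=b\,(8+2p+2p^{-1}).
\]
Hence
\[
\Zh_{b\sigma+(0,\bullet,\bullet)}=M(p)^{24}\,T^{12}\,t^b\,
\Exp\Big(b\,(8+2p+2p^{-1})\frac q{1-q}\Big).
\]
Dividing the case $b=1$ by the case $b=0$ gives the first formula. The second is the case $b=0$ together with Lemma~\ref{sums}, part 2).
\end{proof}

\subsection{The Classes \texorpdfstring{$\bullet\sigma+(0,0,\bullet)$ and $\bullet\sigma+(0,1,\bullet)$}{*s+(0,0,*) and *s+(0,1,*)}}
From now on $Q=Q_3$. By \S\ref{models} and Lemma~\ref{graphs}, Proposition~\ref{conifold} applies to every curve $D$ in Lemma~\ref{list}. For $D$ of class $(i,j,d_3)$ put
\[
\br D=Q^{d_3}\,w(D)\prod_C\rho_C(Q_C).
\]
Then \eqref{chow} becomes
\begin{equation}\label{reduced}
\Zh_{\bullet\sigma+(i,j,\bullet)}=M(p)^{24}\,\Omega_0(Q_\sigma)\,\Omega_0(Q)^{12}\int_D\br D ,
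\end{equation}
where $D$ runs over the curves listed for $(i,j)$. Taking $D=\emptyset$ proves part 1) of Theorem~\ref{thmB}.

If $y$ is a node, then $D_i(y)$ has weight $t$ and has type II along $C_3$. Otherwise it has weight $\omega(y)$, misses every $C_3$, and meets $\sigma$ exactly when $y\in\zeta$. So
\[
\br{D_i(y)}=
\begin{cases}
tP=c&\text{if $y$ is a node},\\
Q\,\omega(y)\big(1+Q_\sigma1_\zeta(y)\big)&\text{if }y\in S^\circ .
\end{cases}
\]
By \eqref{omega} the integral over $S$ is $L$. This proves part 2).

\subsection{The Classes \texorpdfstring{$\bullet\sigma+(1,1,\bullet)$}{*s+(1,1,*)}}

\subsubsection*{Reducible curves}
These contribute $L^2+\int_{S\times S}\delta$ to the integral in \eqref{reduced}, where
\[
\delta(y_1,y_2)=\br{D_1(y_1)\cup D_2(y_2)}-\br{D_1(y_1)}\br{D_2(y_2)}.
\]
Write $\epsilon_i=1_\zeta(y_i)$. There are four cases.
\begin{enumerate}[label={\alph*)},leftmargin=*]
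\item \emph{The points lie in different fibres.} The curves are disjoint, and only $\sigma$ can meet both, with type II. So $\delta=\epsilon_1\epsilon_2\,\omega(y_1)\omega(y_2)\,\tau Q_\sigma Q^2$. The integral is
\[
\tau Q_\sigma Q^2\Big(\big(\textstyle\int_{\P^1}\omega\big)^2-\int_{\P^1}\omega^2\Big).
\]
\item \emph{Both lie in the same $E^\circ$.} The curves meet once, with gluing factor $1+\tau$. The configuration along $\sigma$ is empty, I or IV according as $\epsilon_1+\epsilon_2$ is $0$, $1$ or $2$. In each case
\[
\delta=\omega^2\tau Q^2\big(1+Q_\sigma(\epsilon_1+\epsilon_2-\epsilon_1\epsilon_2)\big).
\]
Only the last term survives integration over $E^\circ\times E^\circ$, so the integral is $-\tau Q_\sigma Q^2\int_{\P^1}\omega^2$. By \eqref{omega}, cases a) and b) together give $120t\,Q_\sigma Q^2$.
\item \emph{One point $y_i$ lies in $E^\circ$ and the other is the node of $E$.} The curves meet only at the node of $D_i(y_i)$, where they form three coordinate axes. The gluing factor is $B_\square/(1+\tau)$, and $(1+t)\big(B_\square/(1+\tau)-1\big)=2+\tau$. So $\delta=(2+\tau)\,cQ\,(1+Q_\sigma\epsilon_i)$. The $24$ choices of $E$ and $i$ give $24(2+\tau)\,c\,Q_\sigma Q$.
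\item \emph{Both are the same node.} The curve $C_1\cup C_2$ has weight $t^2(1+\tau)^2$ and has type V along $C_3$. So at each of the twelve nodes
\[
\delta=t^2P\big((1+\tau)^2(1+Q)^2+\tau Q-P\big)=(2+\tau)\,c\,(1+Q)^2 .
\]
\end{enumerate}
The reducible curves therefore contribute
\begin{equation}\label{reducible}
L^2+120t\,Q_\sigma Q^2+12(2+\tau)\,c\,\big((1+Q)^2+2Q_\sigma Q\big).
\end{equation}

\subsubsection*{Irreducible curves}
Fix $E$, and let $F(\phi)$ be the value of $\br{G_\phi}$ at $Q_\sigma=0$. By Lemma~\ref{graphs}, $\br{G_\phi}$ is $(1+Q_\sigma)F(\phi)$ on the stabiliser $\Aut_0\subset\Aut(\widetilde E)$ of the origin, and $F(\phi)$ elsewhere. The same lemma shows that $F$ is constant on the cosets of the translation group $E^\circ$. Its integral over $\Aut(\widetilde E)$ is thus zero, and $E$ contributes $Q_\sigma\int_{\Aut_0}F$.

If $E$ is smooth, then $\int_{\Aut_0}F=\sum_\varepsilon Q^{|1+\varepsilon|^2}$. The elements $\pm1$ give $1+Q^4$. The further automorphisms give $2Q^2$ when $j=1728$ and $2Q+2Q^3$ when $j=0$.

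If $E$ is nodal, Lemma~\ref{graphs} and the table give
\[
\begin{array}{c|c|l}
(k,l)&\text{type along }C_3&F\\\hline
(0,0)&\text{empty}&tQ^2\\
(1,0)&\mathrm I&tQ^2(1+Q)\\
(0,1)&\mathrm I&tQ(1+Q)\\
(2,0)&\mathrm{III}&tQ^2(1+Q)^2+Q^3(1+Q)\\
(0,2)&\mathrm{IV}&t(1+Q)^2+(1+Q).
\end{array}
\]
Equivalently,
\[
F=tQ^2+k\,tQ^3+l\,tQ+1_{k=2}\big(Q^3+(1+t)Q^4\big)+1_{l=2}\,(1+t+Q).
\]
Here $\Aut_0$ is the affine group $\C\rtimes\C^*$ of $\P^1\setminus\{1\}$, and prescribing the image of one point cuts out a copy of $\C^*$. So the functions $1$, $k$ and $l$ all have integral zero. The conditions $k=2$ and $l=2$ each hold for a single element, namely $\xi\mapsto\xi$ and $\xi\mapsto1/\xi$. Hence
\[
\int_{\Aut_0}F=(1+t)(1+Q^4)+Q+Q^3 .
\]

Now integrate over $\P^1$, using the twelve nodal fibres, the four with $j=0$ and the six with $j=1728$. The irreducible curves contribute
\begin{equation}\label{irreducible}
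Q_\sigma\big((2+12t)(1+Q^4)+(12+8)(Q+Q^3)+12Q^2\big).
\end{equation}
The sum of \eqref{reducible} and \eqref{irreducible} is $L^2+N$. This proves part 3) of Theorem~\ref{thmB}.\qed

\section{Appendix}

\subsection{Expanded and Connected Forms}\label{expanded}
Since $c=t+(2t+1)Q+tQ^2$, the coefficients of $L^2+N$ are as follows. They agree with \cite{Leigh}.
{\small
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
&1\text{ and }Q^4&Q\text{ and }Q^3&Q^2\\\hline
1&144t^2+24t+12&576t^2+384t+72+12\tau&864t^2+720t+264+24\tau\\
Q_\sigma&12t+2&288t^2+96t+44&576t^2+600t+156+24\tau\\
Q_\sigma^2&0&0&144t^2+48t+4
\end{array}
\]}%
The coefficient of $Q_1Q_2$ in the logarithm of the partition function is $N$. In the same three columns, its $Q_\sigma$ part has coefficients $12t+2$, $48t+44$ and $216t+108+24\tau$. These integers are the unweighted Gopakumar--Vafa invariants tabulated in \cite{Leigh} for $\sigma+(1,1,d_3)$.

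\subsection{One Trace Formula}\label{traces}
For an expression $f$ in $p^{1/2},z,q_1,q_2$, let $f_n$ be the result of raising each of these variables to the $n$th power. Put $\Exp f=\exp\sum_{n>0}f_n/n$ and $q=q_1q_2$. For example, $\Exp(tq)=M(p,q)$.

\begin{lemma}\label{sums}\leavevmode
\begin{enumerate}
\item For $i,j\in\{0,1\}$,
\[
\sum_\lambda q^{|\lambda|}K_{\lambda'\lambda'}^{\,i}\,A_\lambda^{\,j}
=\Exp\Big((1+it)(1+j\tau)\frac q{1-q}\Big).
\]
\item We have
\[
\sum_{\lambda,\mu}(-q_1)^{|\lambda|}(-q_2)^{|\mu|}K_{\lambda\mu}K_{\lambda'\mu'}
=\prod_{d>0}\frac{M(p,q^d)^2}{(1-q^d)\,M(p,q_1q^{d-1})\,M(p,q_2q^{d-1})}.
\]
\end{enumerate}
\end{lemma}

Part 1) is due to \cite{BO,BKY}, and part 2) is a specialisation of the formula in \cite{Bryan}. The proof below takes traces one power sum at a time, as in \cite[\S4]{CW}, and extracts a constant term by the triple product, as in \cite[\S5]{BKY}. Step 2 is the known vertex operator form of Macdonald's first difference operator in the Schur case; see \cite[Ch.~VI]{Mac} and the references in \cite[\S4]{CW}.

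\begin{proof}
On symmetric functions, let $H$ be the degree operator and put
\[
\Gamma(a,a')=\exp\Big(\sum_{n>0}\frac{a_n}{n}\ps_n\Big)\exp\Big(\sum_{n>0}a'_n\frac{\partial}{\partial\ps_n}\Big).
\]
In the Schur basis the two factors of $\Gamma(r,r)$ have matrices $\big(s_{\lambda/\eta}(\x)\big)$ and its transpose \cite[I.5]{Mac}. So $\Gamma(r,r)$ has entries $K_{\lambda\mu}$. The substitution $\ps_n\mapsto-\ps_n$ sends $s_\lambda$ to $(-1)^{|\lambda|}s_{\lambda'}$, so $\Gamma(-r,-r)$ has entries $(-1)^{|\lambda|+|\mu|}K_{\lambda'\mu'}$.

\emph{Step 1.} As power series in $q_1,q_2$,
\begin{equation}\label{trace}
\tr\big(q_1^H\,\Gamma(a,a')\,q_2^H\,\Gamma(b,b')\big)
=\Exp\frac{q(1+aa'+bb')+q_2a'b+q_1ab'}{1-q}.
\end{equation}
Indeed, on polynomials in one variable $y$ of degree one,
\begin{gather*}
q_1^He^{ay}e^{a'\partial}q_2^He^{by}e^{b'\partial}
=e^{q_2a'b}\,q^H\,e^{(a/q_2+b)y}\,e^{(q_2a'+b')\partial},\\
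\tr\big(q^He^{\alpha y}e^{\beta\partial}\big)
=\sum_{k,m\ge0}q^k\binom km\frac{(\alpha\beta)^m}{m!}
=\frac1{1-q}\exp\frac{\alpha\beta q}{1-q}.
\end{gather*}
Apply this to $y=\ps_n$, with $q_1^n,q_2^n,a_n/n,a_n',b_n/n,b_n'$ as parameters, and multiply over $n$. The result is \eqref{trace}. Its case $a=a'=r$, $b=b'=-r$ is part 2).

\emph{Step 2.} The constant term in $z$ of $\Gamma(z/r,1/(rz))\,s_\lambda$ is $A_\lambda s_\lambda$. Both have degree $|\lambda|$, so we may check this in $k\ge|\lambda|$ variables $y_1,\dots,y_k$. Since $1/r=p^{-1/2}-p^{1/2}$, the series $\Gamma(z/r,1/(rz))\,s_\lambda$ is the expansion at $z=0$ of
\[
\Phi(z)=\prod_{m=1}^k\frac{1-p^{1/2}zy_m}{1-p^{-1/2}zy_m}\cdot
s_\lambda\big|_{\ps_n\mapsto\ps_n+(p^{-n/2}-p^{n/2})z^{-n}} .
\]
We have $\Phi(\infty)=p^ks_\lambda$. At the pole $z=p^{1/2}/y_m$ the substitution is the shift $T_m:y_m\mapsto y_m/p$. By the residue theorem for $\Phi\,dz/z$, the constant term is
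\[
p^ks_\lambda+(1-p)\sum_m\prod_{l\ne m}\frac{y_m-py_l}{y_m-y_l}\,T_ms_\lambda
=p^ks_\lambda+(1-p)\,p^{k-1}V^{-1}\sum_mT_m(Vs_\lambda),
\]
where $V$ is the Vandermonde determinant. The determinant $Vs_\lambda=\det(y_m^{\lambda_l+k-l})$ is an eigenvector of $\sum_mT_m$ with eigenvalue $\sum_{l\le k}p^{\,l-k-\lambda_l}$. So the constant term is $s_\lambda$ times $p^k+(1-p)\sum_{l\le k}p^{\,l-1-\lambda_l}=A_\lambda$.

\emph{Step 3.} Put $a=a'=-ir$, $b=jz/r$ and $b'=j/(rz)$ in \eqref{trace}, where $i,j\in\{0,1\}$. By Step 2, the constant term in $z$ of the left side is the sum in part 1). The right side is
\[
\Exp\Big((1+it+j\tau)\frac q{1-q}\Big)
\prod_{n\ge0}\big((1-q^nq_2z)(1-q^nq_1/z)\big)^{ij}.
\]
By the Jacobi triple product, for $ij=1$ the last product equals
\[
\Exp\Big(\frac q{1-q}\Big)\sum_{n\in\Z}q^{n(n-1)/2}(-q_2z)^n .
\]
Its constant term is $\Exp\big(q/(1-q)\big)$. Part 1) follows, because $1+it+j\tau+ij=(1+it)(1+j\tau)$.
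\end{proof}

\end{document}
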